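\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Periodic Brun and Selmer expansions in every real cubic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\maketitle

\begin{abstract}
We prove that every real cubic field contains infinitely many periodic orbits of Brun's algorithm and of Selmer's algorithm. More precisely, a cubic number $\eta>1$ has a power which is the multiplier of a periodic orbit if and only if $\eta$ is a Pisot unit.
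\end{abstract}

\noindent
{\it Key words and phrases.} multidimensional continued fractions, Brun algorithm, Selmer algorithm, Pisot units, Rauzy gasket

\section{Introduction}
In this paper a \emph{triple} is an unordered triple of positive real numbers. For $x_1\geq x_2\geq x_3>0$, the algorithms of Brun \cite{Br}, Selmer \cite{Se} and Arnoux--Rauzy \cite{AR} are given by
\begin{align*}
T_{Br}\{x_1,x_2,x_3\}&:=\{x_1-x_2,\ x_2,\ x_3\},\\
T_{Se}\{x_1,x_2,x_3\}&:=\{x_1-x_3,\ x_2,\ x_3\},\\
T_{AR}\{x_1,x_2,x_3\}&:=\{x_1-x_2-x_3,\ x_2,\ x_3\},
\end{align*}
each map being defined when the new entry is positive. Let $T$ be one of them. We call a triple $x$ \emph{periodic} if its entries are linearly independent over $\Q$ and
\begin{align*}
T^k(x)=\lambda^{-1}x
\end{align*}
for some $k\geq 1$ and $\lambda>1$. We call $\lambda$ a \emph{multiplier} of $x$, and we count periodic orbits up to scalar multiples. A multiplier is a cubic unit, and the entries of $x$ are proportional to a $\Q$-basis of $\Q(\lambda)$.

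Lagrange's theorem implies that every real quadratic field contains periodic continued fractions. Dubois and Paysant-Le Roux \cite{DP} proved the corresponding statement for the Jacobi--Perron algorithm and real cubic fields, and they later extended it to all degrees \cite{PD}. Berth\'e, Bourdon, Jolivet and Siegel \cite{BBJS} obtained substitutive codings of toral translations attached to every real cubic field. Dasaratha et al.\ \cite{Da} reached every real cubic field with a family of algorithms derived from the triangle map. Karpenkov \cite{K1,K2} studied the periodicity of a new algorithm which also uses the conjugates of its input.

Much less has been known for the algorithms of Brun and Selmer. Their multipliers are Pisot numbers; see Avila and Delecroix \cite{AD} for Brun's algorithm, and Berth\'e, Steiner and Thuswaldner \cite{BST} for Selmer's. Periodic expansions have been exhibited in particular fields and parametric families, for instance by Ito, Fujii, Higashino and Yasutomi \cite{IFHY}, by Kala, Sgallov\'a and Tinkov\'a \cite{KST}, and by \v{R}ada, Starosta and Kala \cite{RSK}. On the other hand, the experiments of Tamura and Yasutomi \cite{TY} and those in \cite{KST} indicate that even very simple cubic bases, such as $1,\sqrt[3]{3},\sqrt[3]{9}$, need not lead to a period of Brun's algorithm. To our knowledge, it has been open for both algorithms whether every real cubic field contains a periodic triple. We settle this problem, and we determine the multipliers up to powers.

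\begin{thm}\label{main}
Let $T$ be $T_{Br}$ or $T_{Se}$, and let $\eta>1$ be an algebraic number of degree $3$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] Some periodic triple of $T$ has a power of $\eta$ as a multiplier.
\item[\rm(ii)] Infinitely many periodic orbits of $T$ have a power of $\eta$ as a multiplier.
\item[\rm(iii)] $\eta$ is a Pisot unit.
\end{enumerate}
\end{thm}

By Dirichlet's unit theorem, every cubic field $K\subset\R$ contains a Pisot unit. Hence we have

\begin{cor}\label{fields}
Every cubic field $K\subset \R$ contains infinitely many periodic orbits of Brun's algorithm and infinitely many periodic orbits of Selmer's algorithm.
\end{cor}

The idea of realizing a high power of a Pisot unit by a period of prescribed shape is due to Dubois and Paysant-Le Roux. For the Jacobi--Perron algorithm, the digits can be read off from the minimal polynomial of the unit. Our periods contain instead a run of the ordinary Euclidean algorithm. Such a period with multiplier $\eps$ exists when a certain quadratic congruence has a suitable solution modulo a large divisor of the norm of $\eps-1$ or $\eps+1$. In Sections 2 and 3 we construct such divisors from cyclotomic factors, whose prime divisors can be forced to split completely. The exceptional primes are controlled by a theorem of Corvaja, Rudnick and Zannier \cite{CRZ}. We describe the periods in Section 4 and prove Theorem \ref{main} in Section 5. In Section 6 we treat the Arnoux--Rauzy algorithm for a class of fields which includes all cyclic cubic fields. Examples are given in Section 7.

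\section{Notation and preliminary lemmas}
Let $K\subset\R$ be a cubic field, with ring of integers $\mathcal O$, discriminant $d_K$, norm $N$ and trace $\Tr$. The letter $\ell$ denotes a rational prime, and $\fl$ a prime ideal of $\mathcal O$ above $\ell$. For $\alpha\in\mathcal O\setminus\{0\}$ we put
\begin{align*}
c(\alpha):=\max\{c\in\Z_{>0}\mid \alpha\in c\,\mathcal O\}.
\end{align*}
Vectors are regarded as columns, and a positive vector also stands for the triple of its entries. When the map $T$ is fixed, $x\rightsquigarrow y$ means that $T^k(x)=y$ for some $k\geq0$.

For a Pisot unit $\eps\in K$ of norm $1$ we put
\begin{align*}
&A:=\Tr(\eps),\qquad B:=\Tr(\eps^{-1}),\qquad f(X):=X^3-AX^2+BX-1,\\
&Q_{1}(X):=X^2-(B-1)X+1,\qquad Q_{-1}(X):=X^2+(B+1)X-1.
\end{align*}
Then $f$ is the minimal polynomial of $\eps$, and
\begin{align}
&N(\eps-1)=A-B,\qquad N(\eps+1)=A+B+2,\label{norms}\\
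&f(X)=(X-\sigma)Q_\sigma(X)-N(\eps-\sigma)X^2\qquad(\sigma=\pm1).\label{division}
\end{align}
A matrix $W\in SL(3,\Z)$ has characteristic polynomial $f$ if and only if $\tr W=A$ and $\tr W^{-1}=B$. Here $\tr W^{-1}$ is the sum of the principal $2\times2$ minors of $W$.

\begin{lem}\label{perron}
Let $\mathcal C\subset\R^3$ be an open cone defined by the positivity of three independent rational linear forms. Suppose that $W\in SL(3,\Z)$ has characteristic polynomial $f$ and $W\mathcal C\subset\mathcal C$. Then there is $x\in\mathcal C$ with $Wx=\eps x$ whose entries form a $\Q$-basis of $K$.
\end{lem}

\begin{proof}
The spectral radius of $W$ is $\eps$. By the Perron--Frobenius theorem, it has an eigenvector $x$ in the closure of $\mathcal C$. As $\eps$ is a simple eigenvalue, we may take $x\in K^3$. The rational linear forms vanishing at $x$ constitute a proper $W$-stable subspace, which is zero because $f$ is irreducible. Hence the entries of $x$ are independent over $\Q$. In particular, $x$ lies on no face of $\mathcal C$.
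\end{proof}

We use the following theorem of Corvaja, Rudnick and Zannier \cite{CRZ}. A nonsingular integer matrix $G$ is called exceptional if it has finite order, or if it is diagonalizable and the eigenvalues of some power of $G$ are all powers of one rational integer, or all powers of one unit of a real quadratic field. \emph{If $G$ is not exceptional and $\gamma>0$, then the greatest common divisor of the entries of $G^m-I$ is less than $e^{\gamma m}$ for all large $m$.}

\begin{lem}\label{gcd}
If $\eta\in K$ is a Pisot unit, then $\log c(\eta^m-1)=o(m)$ as $m\to\infty$.
\end{lem}

\begin{proof}
Let $G$ be the matrix of multiplication by $\eta$ in a $\Z$-basis of $\mathcal O$. The eigenvalues of every positive power of $G$ have degree $3$, so $G$ is not exceptional. The greatest common divisor of the entries of $G^m-I$ is $c(\eta^m-1)$.
\end{proof}

The next notion is the basis of our construction.\\

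We say that a positive integer $n$ is a \emph{split divisor} of $\alpha\in\mathcal O\setminus\{0\}$ if, whenever $\ell^k$ $(k\geq1)$ exactly divides $n$, the prime $\ell$ splits completely in $K$ and $\fl^k\mid\alpha$ for some $\fl$ above $\ell$.\\

A split divisor of $\alpha$ divides $N(\alpha)$, and all its positive divisors are again split divisors of $\alpha$.

\begin{lem}\label{root}
Let $\sigma=\pm1$. If $n$ is a split divisor of $\eps-\sigma$, then $Q_\sigma$ has a root modulo $n$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem we may suppose that $n=\ell^k$. Then $f=(X-\eps_1)(X-\eps_2)(X-\eps_3)$ with $\eps_i\in\Z_\ell$ and $\eps_1\equiv\sigma\pmod{\ell^k}$. From (\ref{division}) we get
\begin{align*}
(X-\sigma)Q_\sigma(X)\equiv(X-\sigma)(X-\eps_2)(X-\eps_3)\pmod{\ell^k}.
\end{align*}
The monic factor $X-\sigma$ can be cancelled, so $Q_\sigma(\eps_2)\equiv0\pmod{\ell^k}$.
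\end{proof}

\begin{lem}\label{frob}
Let $\ell\nmid 2d_K$. If $d_K$ is a square modulo $\ell$ and some $\fl$ above $\ell$ has degree one, then $\ell$ splits completely in $K$.
\end{lem}

\begin{proof}
A Frobenius element at $\ell$ permutes the three embeddings of $K$. This permutation is even and has a fixed point, so it is the identity.
\end{proof}

For a nonzero ideal $\fa$ of $\mathcal O$ we define
\begin{align*}
n(\fa):=\prod_{\ell}\ell^{\max\{v_\fl(\fa)\,:\ \fl\mid\ell\}},
\end{align*}
where $\ell$ runs over the primes which split completely in $K$. This is a split divisor of every nonzero element of $\fa$. Moreover, $n(\fa)$ divides $n(\fa\fb)$, and $n(\fa\fb)\leq n(\fa)N(\fb)$.

\begin{lem}\label{size}
Let $\xi\neq1$ be a unit of norm $1$, and let $\fa$ be an ideal dividing $\xi-1$. Suppose that $N(\fa)$ is prime to $d_K$, and that each prime factor of $\fa$ of degree one lies above a completely split prime. Then
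\begin{align*}
n(\fa)\leq N(\fa)\leq n(\fa)\,c(\xi-1)^3.
\end{align*}
\end{lem}

\begin{proof}
The first inequality is clear. Fix $\ell\mid N(\fa)$, and let $\xi_1,\xi_2,\xi_3$ be the images of $\xi$ under the three embeddings $K\to\overline{\Q}_\ell$. We number them so that the integers $k_i:=v_\ell(\xi_i-1)$ satisfy $k_1\geq k_2\geq k_3$. The relation $\xi_1\xi_2\xi_3=1$ gives $k_3\geq k_2$. Since $\ell$ is unramified, we obtain
\begin{align*}
k_2=k_3=v_\ell(c(\xi-1)).
\end{align*}
Let $\fl_i$ be the prime induced by the $i$-th embedding, and put $a_i:=v_{\fl_i}(\fa)$. Then $a_i\leq k_i$ and $v_\ell(N(\fa))=a_1+a_2+a_3$.

If $\ell$ splits completely, then $a_1\leq v_\ell(n(\fa))$. If not, then either $a_1=0$ or $\fl_1$ has degree at least two. In the latter case $\fl_1$ is induced by two different embeddings, so that $a_1\leq k_1=k_2$. In every case $v_\ell(N(\fa))\leq v_\ell(n(\fa))+3k_2$.
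\end{proof}

\section{Large split divisors}
In this section we show that, for suitable powers $\eps$ of a given Pisot unit, the numbers $\eps\pm1$ have split divisors much larger than $|B|$. For Brun's algorithm we also have to prescribe the size of the divisor up to a bounded factor.

\begin{prop}\label{large}
Let $\eta\in K$ be a Pisot unit. There are a power $\eps_0$ of $\eta$, with $N(\eps_0)=1$ and $\eps_0\equiv1\pmod 4$, and constants $0<\vartheta<\kappa<1$ and $C\geq1$, such that the units $\eps_j:=\eps_0^{2^j}$ have the following properties as $j\to\infty$.
\begin{enumerate}
\item[\rm(a)] $|\Tr(\eps_j^{-1})|\leq3\eps_j^{\vartheta}$.
\item[\rm(b)] $\eps_j+1$ has an odd split divisor of size $\eps_j^{\kappa+o(1)}$.
\item[\rm(c)] $\eps_j-1$ has an odd split divisor $S_j=\eps_j^{\kappa+o(1)}$ such that, for every real $X\in[1,S_j]$, some divisor of $S_j$ lies in $[X,CX]$.
\end{enumerate}
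\end{prop}

\begin{proof}
Let $\eta',\eta''$ be the other conjugates of $\eta$, and define $\vartheta$ by
\begin{align*}
\eta^\vartheta=\max\{|\eta'|^{-1},|\eta''|^{-1}\}.
\end{align*}
Since $|\eta'|,|\eta''|<1$ and $|\eta'\eta''|=\eta^{-1}$, we have $0<\vartheta<1$. The inequality in (a) then holds for every positive power of $\eta$.

Let $D$ be the product of the odd primes dividing $3d_K$. For $h\geq2$ we put
\begin{align*}
m:=D^h,\qquad U:=\{u\in\Z_{>0}: D\mid u,\ u\mid m\},\qquad
w:=\sum_{u\in U}\varphi(u)=\prod_{\ell\mid D}(\ell^h-1),
\end{align*}
where $\varphi$ is Euler's function. Then $\varphi(m)<w<m$. We fix $h$ so large that $\kappa:=w/m>\vartheta$. Replacing $\eta$ by a power, which does not change $\vartheta$, we may assume that $N(\eta)=1$ and $\eta\equiv1\pmod{4D}$. We set $\eps_0:=\eta^m$.

We consider the cyclotomic polynomials $\Phi_d$ with
\begin{align}\label{ds}
d=2^au,\qquad a\geq3,\quad u\in U,
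\end{align}
and we call $a$ the \emph{level} of $d$. Since $d$ is not a prime power, $\Phi_d(\eta)\equiv\Phi_d(1)=1\pmod{4D}$. Thus, if $\fl\mid\Phi_d(\eta)$, then $\ell\nmid2D$, and so $\eta$ has order exactly $d$ modulo $\fl$. If $\fl$ has degree one, it follows that $d\mid\ell-1$, and hence $\ell\equiv1\pmod{8D}$. By quadratic reciprocity $d_K$ is then a square modulo $\ell$, and $\ell$ splits completely by Lemma \ref{frob}.

Let $\fa$ be generated by a product of numbers $\Phi_d(\eta)$ with distinct $d$ of level at most $a$. Then $N(\fa)$ is odd, and Lemma \ref{size} applies to $\fa$ with $\xi=\eps_a=\eta^{2^am}$. By Lemma \ref{gcd},
\begin{align}\label{loss}
\log n(\fa)=\log N(\fa)+o(2^a)\qquad(a\to\infty),
\end{align}
uniformly in $\fa$.

Next we estimate the norms. For $|z|<1$, the formula $\Phi_d(z)=\prod_{e\mid d}(1-z^e)^{\mu(d/e)}$ gives
\begin{align*}
\bigl|\log|\Phi_d(z)|\bigr|\leq-\sum_{e\geq1}\log(1-|z|^e)<\infty.
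\end{align*}
We apply this to $z=\eta^{-1},\eta',\eta''$ and use $\Phi_d(\eta)=\eta^{\varphi(d)}\Phi_d(\eta^{-1})$. We get
\begin{align}\label{phinorm}
\log|N(\Phi_{2^au}(\eta))|=2^{a-1}\varphi(u)\log\eta+O(1).
\end{align}

To prove (b), let $\fb$ be generated by the product of all $\Phi_d(\eta)$ of level $j+1$. This product divides $\eps_j+1$. By (\ref{loss}) and (\ref{phinorm}),
\begin{align*}
\log n(\fb)=2^jw\log\eta+o(2^j)=(\kappa+o(1))\log\eps_j,
\end{align*}
so $n(\fb)$ is the required divisor.

To prove (c), we list the numbers (\ref{ds}) as $d_1,d_2,\ldots$ in order of nondecreasing level. We put $n_0:=1$ and
\begin{align*}
n_k:=n\bigl(\Phi_{d_1}(\eta)\cdots\Phi_{d_k}(\eta)\mathcal O\bigr),\qquad \rho_k:=n_k/n_{k-1}\in\Z_{>0}.
\end{align*}
Let $d_k$ have level $a$. All $d$ of lower level precede $d_k$, so (\ref{loss}) and (\ref{phinorm}) yield
\begin{align*}
\log n_{k-1}\geq2^{a-1}w\log\eta-o(2^a),\qquad
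\log\rho_k\leq2^{a-1}\varphi(m)\log\eta+O(1).
\end{align*}
As $\varphi(m)<w$, we have $\rho_k\leq n_{k-1}$ for large $k$. Hence there is $C\geq1$ such that $\rho_k\leq Cn_{k-1}$ for all $k\geq1$.

We claim that for every $X\in[1,n_k]$ some divisor of $n_k$ lies in $[X,CX]$. We use the induction familiar from the theory of practical numbers (cf.\ \cite{St}). The case $k=0$ is trivial. If $X\leq n_{k-1}$, we take a divisor of $n_{k-1}$. If $n_{k-1}<X\leq\rho_k$, we take $\rho_k$. If $X>\rho_k$, we multiply by $\rho_k$ a divisor of $n_{k-1}$ lying in $[X/\rho_k,CX/\rho_k]$. This proves the claim.

Finally, let $S_j:=n_k$, where $d_k$ is the last number of level $j$. This is an odd split divisor of $\eps_j-1$. By (\ref{loss}) and (\ref{phinorm}), $\log S_j=2^jw\log\eta+o(2^j)$, and (c) follows.
\end{proof}

\section{Specific periods}
In this section $\eps\in K$ is a Pisot unit of norm $1$, and $A,B$ are as in Section 2. For each of the two algorithms we give an arithmetic condition under which $\eps$ is a multiplier.

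\subsection{Periods of $T_{Br}$}
We put $\Delta:=\{x\in\R^3\mid x_1>x_2>x_3>0\}$ and
\begin{align*}
g_a:=\begin{pmatrix}a&1\\1&0\end{pmatrix},\qquad
M(g):=\begin{pmatrix}p&0&q\\r&0&s\\0&1&0\end{pmatrix}
\quad\text{for }g=\begin{pmatrix}p&q\\r&s\end{pmatrix}.
\end{align*}

\begin{lem}\label{euclid}
Let $g=g_{a_1}\cdots g_{a_k}$ with $k\geq1$ and $a_i\in\Z_{>0}$. For every $x\in\Delta$ we have $M(g)x\in\Delta$ and $M(g)x\rightsquigarrow x$ under $T_{Br}$.
\end{lem}

\begin{proof}
The vector $M(g_a)x=(ax_1+x_3,x_1,x_2)$ lies in $\Delta$, and $T_{Br}^a$ maps it to $x$. If $M(g)x=(y_1,y_2,x_2)\in\Delta$, then $M(g_ag)x=(ay_1+y_2,y_1,x_2)$ lies in $\Delta$, and $T_{Br}^a$ maps it to $M(g)x$. The lemma follows by induction on $k$.
\end{proof}

\begin{prop}\label{brun}
Suppose that there are positive integers $p,q,r,u$ with
\begin{align*}
A-B=pu,\qquad q+r=B-1,\qquad qr\equiv1\pmod p,\qquad q,r<p.
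\end{align*}
Then $\eps$ is a multiplier of a periodic triple of $T_{Br}$ with entries in $K$. Its orbit contains a triple in which the ratio of two entries exceeds $u$.
\end{prop}

\begin{proof}
The fraction $p/r>1$ is reduced. One of its two regular continued fraction expansions $[a_1;a_2,\ldots,a_k]$ has odd length $k$. For this expansion,
\begin{align*}
g:=g_{a_1}\cdots g_{a_k}=\begin{pmatrix}p&q'\\r&s\end{pmatrix},\qquad q'r-ps=1,\qquad 0<q'\leq p.
\end{align*}
Since $q'\equiv q\pmod p$, we have $q'=q$. We put
\begin{align*}
W:=M(g)M(g_u)M(g_1)=\begin{pmatrix}pu+q&p&pu\\ru+s&r&ru\\1&0&1\end{pmatrix}.
\end{align*}
Each factor has determinant $1$. We have $\tr W=pu+q+r+1=A$. The principal $2\times2$ minors are $qr-ps=1$, $q$ and $r$, and their sum is $B$. Hence $W$ has characteristic polynomial $f$.

By Lemmas \ref{euclid} and \ref{perron}, there is a basis $x\in\Delta$ of $K$ with $\eps x=Wx\rightsquigarrow x$. Thus $x$ is periodic with multiplier $\eps$. Its orbit passes through $M(g_u)y=(uy_1+y_3,y_1,y_2)$, where $y=M(g_1)x$.
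\end{proof}

\subsection{Periods of $T_{Se}$}
We use a variant of the coordinates in which Selmer's algorithm becomes Cassaigne's algorithm \cite{CLL}. We put
\begin{align*}
&\mathcal C:=\{(a,b;c)\in\R^3\mid a>c,\ b>c,\ c>0\},\\
&[a,b;c]:=\{a,\ b,\ a+b-c\}\qquad\text{for }(a,b;c)\in\mathcal C.
\end{align*}
Note that $[a,b;c]=[b,a;c]$. For $k\in\Z_{>0}$ we define
\begin{align*}
R_k(a,b;c):=(b,\ a+kb-c;\ b-c).
\end{align*}
Let $\mathcal G$ be the monoid of $2\times2$ matrices with nonnegative integer entries and determinant $\pm1$. It is generated by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
For $g\in\mathcal G$ we write $\widehat g$ for the block diagonal matrix $\operatorname{diag}(g,1)$.

\begin{lem}\label{moves}
The maps $R_k$ and $\widehat g$ $(g\in\mathcal G)$ send $\mathcal C$ into itself. For $y\in\mathcal C$ we have $[R_ky]\rightsquigarrow[y]$ and $[\widehat gy]\rightsquigarrow[y]$ under $T_{Se}$.
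\end{lem}

\begin{proof}
The first assertion is immediate. Let $(a,b;c)\in\mathcal C$. The triple $[a+b-c,b;b-c]=\{a+b-c,\,b,\,a+b\}$ has largest entry $a+b$ and smallest entry $b$. Therefore
\begin{align}\label{one}
T_{Se}[a+b-c,b;b-c]=[a,b;c].
\end{align}
Applying (\ref{one}) also to the point $(a+b-c,b;b-c)\in\mathcal C$, we obtain
\begin{align}\label{two}
T_{Se}^2[a+b,b;c]=[a,b;c].
\end{align}
This proves the assertion for the generators of $\mathcal G$, and hence for all $\widehat g$. For $R_k$ we use (\ref{two}) $k-1$ times and then (\ref{one}).
\end{proof}

\begin{prop}\label{selmer}
Suppose that there are positive integers $t,v,\alpha,\beta$ with $v\geq2$ and
\begin{align*}
A+B+2=2vt,\qquad \alpha-\beta=B+1,\qquad \alpha\beta\equiv1\pmod t,\qquad \alpha,\beta<t.
\end{align*}
Then $\eps$ is a multiplier of a periodic triple of $T_{Se}$ with entries in $K$. Its orbit contains a triple in which the ratio of two entries exceeds $v-1$.
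\end{prop}

\begin{proof}
For $(a,b;c)\in\mathcal C$ we put $Y:=a+b$ and $Z:=vY-c$. We have
\begin{align*}
(a,b;c)&\xrightarrow{R_1}(b,\,Y-c;\,b-c)\xrightarrow{R_1}(Y-c,\,Y;\,a)
\xrightarrow{R_{v-1}}(Y,\,Z-a;\,b)\\
&\xrightarrow{R_1}(Z-a,\,Z;\,Z-Y)\xrightarrow{R_1}(Z,\,Z+b;\,Y)\\
&\xrightarrow{R_1}(Z+b,\,2Z-a;\,Z-a)\xrightarrow{R_1}(2Z-a,\,2Z+b;\,Z).
\end{align*}
Thus $P:=R_1^4R_{v-1}R_1^2$ has determinant $1$, and
\begin{align*}
P=\begin{pmatrix}2v-1&2v&-2\\2v&2v+1&-2\\v&v&-1\end{pmatrix},\qquad
P^{-1}=\begin{pmatrix}-1&0&2\\0&1&-2\\-v&v&-1\end{pmatrix}.
\end{align*}
We define the integers
\begin{align*}
q:=\frac{\alpha\beta-1}{t},\qquad p:=\alpha-q,\qquad s:=\beta-q,\qquad r:=t-\alpha-\beta+q.
\end{align*}
They are nonnegative, because
\begin{align*}
tp=\alpha(t-\beta)+1,\qquad ts=\beta(t-\alpha)+1,\qquad tr=(t-\alpha)(t-\beta)-1.
\end{align*}
They satisfy
\begin{align*}
p+q+r+s=t,\qquad p-s=B+1,\qquad ps-qr=\alpha\beta-qt=1.
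\end{align*}
Let $g:=\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)\in\mathcal G$ and $W:=\widehat gP\in SL(3,\Z)$. Then
\begin{align*}
\tr W=2vt-(p-s)-1=A,\qquad \tr W^{-1}=p-s-1=B.
\end{align*}
By Lemmas \ref{moves} and \ref{perron}, there is a basis $y=(a,b;c)\in\mathcal C$ of $K$ with $\eps[y]=[Wy]\rightsquigarrow[y]$. The entries of $[y]$ also form a basis of $K$, so $[y]$ is periodic with multiplier $\eps$. Its orbit passes through $[Y,Z-a;b]$, and $Z-a>(v-1)Y$ because $a+c<Y$.
\end{proof}

\section{Brun and Selmer Cases}
We now prove Theorem \ref{main}. The implication (ii)$\Rightarrow$(i) is trivial. The next two theorems give (iii)$\Rightarrow$(ii). Indeed, finitely many periodic orbits contain only finitely many triples up to scalars, so the ratios of their entries are bounded.

In both theorems $\eta\in K$ is a Pisot unit, and $\eps=\eps_j$ is given by Proposition \ref{large}. Thus, as $j\to\infty$,
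\begin{align}\label{AB}
A=\eps+O(1),\qquad B=O(\eps^{\vartheta}),\qquad \vartheta<\kappa<1.
\end{align}

\begin{thm}\label{tbrun}
For infinitely many $j$, the hypothesis of Proposition \ref{brun} holds for $\eps=\eps_j$, and $u\to\infty$ along these $j$.
\end{thm}

\begin{proof}
First we show that $B>0$ for infinitely many $j$. If $K$ is totally real, this holds for all $j\geq1$, since $\eps$ is a square. Otherwise, let $\eps_0^{-1/2}e^{\pm2\pi i\psi}$ be the complex conjugates of $\eps_0$. The number $\psi$ is irrational, because each positive power of $\eps_0$ has three distinct conjugates. Let $\tau_j$ be the distance from $2^j\psi$ to the nearest integer. Then
\begin{align*}
B=\eps^{-1}+2\eps^{1/2}\cos2\pi\tau_j.
\end{align*}
Suppose that $\tau_j\geq1/4$ for all large $j$. Then $\tau_{j+1}=1-2\tau_j$, so $|\tau_j-1/3|$ is doubled at each step. This forces $\tau_j=1/3$, contrary to the irrationality of $\psi$. Hence $\tau_j<1/4$, and so $B>0$, infinitely often.

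Let $j$ be large with $B>0$, and put $L:=2^j$. Since $\eps_0\equiv1\pmod4$, we have $\eps\equiv1\pmod L$. We write $\eps^{-1}=1+L\omega$ with $\omega\in\mathcal O$. Expanding $N(1+L\omega)=1$, we find that $L^2$ divides $L\Tr(\omega)=B-3$. Together with (\ref{norms}), this gives
\begin{align}\label{cong}
B\equiv3\pmod{L^2},\qquad A-B\equiv0\pmod{L^3}.
\end{align}

If $B=3$, we take $p:=L^2$ and $q:=r:=1$.

If $B\neq3$, then $B>L^2$ by (\ref{cong}). By (\ref{AB}) we have $1\leq B/L^2\leq S_j$. Hence, by Proposition \ref{large}(c), there is an odd split divisor $n$ of $\eps-1$ with
\begin{align*}
B\leq p:=L^2n\leq CB.
\end{align*}
Since $n$ is odd, $p$ divides $A-B$. The constant $C$ does not depend on $j$, so
\begin{align*}
Ln\leq CB/L\leq B-2
\end{align*}
for large $j$. By Lemma \ref{root} and the Chinese remainder theorem, there is an integer $q$ with
\begin{align*}
1\leq q\leq Ln,\qquad q\equiv1\pmod L,\qquad Q_1(q)\equiv0\pmod n.
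\end{align*}
By (\ref{cong}), $Q_1(q)=(q-1)^2-(B-3)q$ is also divisible by $L^2$, and hence by $p$. We put $r:=B-1-q$. Then $1\leq q,r\leq B-2<p$ and $qr-1=-Q_1(q)\equiv0\pmod p$.

In both cases $p\mid A-B$ and $p=O(\eps^\vartheta)$. By (\ref{AB}), $u:=(A-B)/p$ tends to $+\infty$.
\end{proof}

\begin{thm}\label{tselmer}
For all large $j$, the hypothesis of Proposition \ref{selmer} holds for $\eps=\eps_j$, and $v\to\infty$.
\end{thm}

\begin{proof}
Since $\eps\equiv1\pmod4$, we have $8\mid N(\eps+1)$ and $B\equiv3\pmod4$. Let $n=\eps^{\kappa+o(1)}$ be the odd split divisor of $\eps+1$ given by Proposition \ref{large}(b). We put
\begin{align*}
t:=4n,\qquad v:=\frac{A+B+2}{8n}.
\end{align*}
By (\ref{norms}) and (\ref{AB}), $v$ is an integer tending to $+\infty$.

The integers $\beta$ for which both $\beta$ and $\alpha:=\beta+B+1$ lie in $(0,t)$ form a block of $4n-1-|B+1|$ consecutive integers. By (\ref{AB}) this number is at least $2n$ for large $j$. By Lemma \ref{root}, the block therefore contains an odd $\beta$ with $Q_{-1}(\beta)\equiv0\pmod n$. We also have $Q_{-1}(\beta)\equiv\beta^2-1\equiv0\pmod4$. Hence $\alpha\beta-1=Q_{-1}(\beta)$ is divisible by $t$.
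\end{proof}

It remains to prove (i)$\Rightarrow$(iii). We use the known fact that every primitive product of the matrices of the inverse branches of $T$ has a simple dominant eigenvalue, with all other eigenvalues of modulus less than $1$. For $T_{Br}$ this goes back to Brun; see \cite[Theorem 2]{AD}. For $T_{Se}$ it is proved in \cite[Section 5]{BST} on the set $x_1\leq x_2+x_3$. This set is invariant and every orbit enters it, so it contains all periodic orbits.

Let $\lambda=\eta^m$ be a multiplier of a periodic triple $x$. Then $Wx=\lambda x$, where $W$ is a product of such matrices. It is nonnegative and has determinant $\pm1$, so $\lambda$ is a unit. As $\lambda>1$, it is irrational, and hence cubic. Thus the characteristic polynomial of $W$ is irreducible, and $W$ is an irreducible nonnegative matrix. If $W$ were imprimitive, its spectrum would be invariant under a rotation of order $2$ or $3$. Then $W$ would be singular or would have characteristic polynomial $X^3\pm1$, which is impossible. So $W$ is primitive and $\lambda$ is a cubic Pisot unit. Therefore $\eta$ is a Pisot unit, and Theorem \ref{main} is proved.\\

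\noindent
Remark. Lemma \ref{gcd} rests on the subspace theorem, so the proof gives no effective bound for the exponent of $\eta$. For a given power of $\eta$, however, the hypotheses of Propositions \ref{brun} and \ref{selmer} can be tested by a finite computation.

\section{Arnoux--Rauzy Case}
The positive triples on which all iterates of $T_{AR}$ are defined lie in the Rauzy gasket. Our method yields periodic points of the gasket, but only under a condition on the discriminant.

\begin{thm}\label{tar}
Suppose that one of $\pm d_K$, $\pm2d_K$ is a square, as is the case when $K$ is cyclic. Then every Pisot unit of $K$ has a power which is a multiplier of a periodic triple of $T_{AR}$ with entries in $K$.
\end{thm}

\begin{proof}
Let $\xi$ be a high power of the given unit with $\xi\equiv1\pmod{4d_K}$, and put $\eps:=\xi^4$. Then $N(\eps)=1$, $B\equiv3\pmod4$, and $N(\eps+1)=8n$ with $n$ prime to $2d_K$. Since $B/A\to0$ along the powers of a Pisot unit, we may assume that $|B+1|\leq2n$.

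We show that $Q_{-1}$ has a root modulo each prime power $\ell^k$ exactly dividing $n$. If $-1$ is a multiple root of $f$ modulo $\ell$, then $f\equiv(X+1)^2(X-1)$. By (\ref{division}) we get $Q_{-1}\equiv X^2-1\pmod\ell$, and Hensel's lemma applies. If $-1$ is a simple root, then exactly one embedding $K\to\overline{\Q}_\ell$ sends $\eps+1$ to a nonunit. It induces a prime $\fl$ of degree one with $\fl^k\mid\eps+1$. Since $\xi^4\equiv-1\pmod\fl$, we have $\ell\equiv1\pmod8$. By our hypothesis, $d_K$ is then a square modulo $\ell$, and Lemmas \ref{frob} and \ref{root} apply.

Hence there is an odd $p$ with $1\leq p\leq2n$ and $Q_{-1}(p)\equiv0\pmod{4n}$. We put
\begin{align*}
r:=4n,\qquad s:=r-B-1-p\geq0,\qquad q:=\frac{ps+1}{r}.
\end{align*}
Then $q\in\Z$, because $ps+1\equiv-Q_{-1}(p)\pmod r$. So $g:=\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)$ lies in $\mathcal G$ and has determinant $-1$.

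For $(a,b;c)\in\mathcal C$ let $\langle a,b;c\rangle$ be the positive vector $(a-c,b-c,c)$. As triples, $T_{AR}\langle a+b,b;c\rangle=\langle a,b;c\rangle$. Therefore $\langle\widehat gy\rangle\rightsquigarrow\langle y\rangle$ under $T_{AR}$ for all $y\in\mathcal C$. Given a positive vector $x$, we take $y=(x_1+x_2,\,x_3+x_2;\,x_2)$. We find that $Wx$ is positive and $Wx\rightsquigarrow x$, where
\begin{align*}
W:=\begin{pmatrix}p&p+q-1&q\\r&r+s-1&s\\0&1&0\end{pmatrix}.
\end{align*}
Using $2r=A+B+2$, we have
\begin{align*}
\det W=1,\qquad\tr W=p+r+s-1=A,\qquad\tr W^{-1}=r-p-s-1=B.
\end{align*}
Lemma \ref{perron}, applied to the positive cone, completes the proof.
\end{proof}

\section{Numerical Examples}
We consider $K=\Q(\sqrt[3]{3})$, the field of the experiment in \cite{TY}. The Pisot unit
\begin{align*}
\eta=4+3\sqrt[3]{3}+2\sqrt[3]{9}
\end{align*}
has minimal polynomial $X^3-12X^2-6X-1$.\\

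{\bf Example 1}. For $\eps=\eta^2$ we have $(A,B)=(156,12)$. Proposition \ref{brun} applies with $(p,q,r,u)=(9,4,7,16)$. Here $9/7=[1;3,2]$ and
\begin{align*}
W=M(g_1g_3g_2)M(g_{16})M(g_1)=\begin{pmatrix}148&9&144\\115&7&112\\1&0&1\end{pmatrix}.
\end{align*}
The triple
\begin{align*}
x=\left\{\eps-1,\ \frac{115\eps-3}{\eps-7},\ 1\right\}
\end{align*}
satisfies $T_{Br}^{23}(x)=\eps^{-1}x$.\\

{\bf Example 2}. For $\eps=\eta^3$ we have $(A,B)=(1947,3)$. Proposition \ref{selmer} applies with $(t,v,\alpha,\beta)=(61,16,28,24)$, and it gives
\begin{align*}
g=\begin{pmatrix}17&11\\20&13\end{pmatrix},\qquad
W=\begin{pmatrix}879&907&-56\\1036&1069&-66\\16&16&-1\end{pmatrix}.
\end{align*}
If $(a,b;c)\in\mathcal C$ is the eigenvector of $W$ for $\eps$, then $\{a,b,a+b-c\}$ is periodic under $T_{Se}$ with multiplier $\eps$.

\section{Conjecture}
In Propositions \ref{brun} and \ref{selmer}, the parameters $u$ and $v$ absorb the part of $N(\eps\mp1)$ modulo which we cannot solve the quadratic congruence. The periods in Section 6 have no such parameter, and we have not been able to remove the hypothesis on $d_K$ from Theorem \ref{tar}. We expect that it is unnecessary.\\

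\noindent
{\bf Conjecture}. Every cubic Pisot unit has a power which is a multiplier of a periodic triple of $T_{AR}$.

\end{document}
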